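\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{informal}[theorem]{Informal Theorem}
\newcommand{\Rep}{\mathrm{Repair}}

\title{Selection with Optimal Error from Linearly Many Imprecise Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of selecting the $i$-th smallest of $n$ values when every comparison between two values at distance at most $1$ is answered by an adaptive adversary. No algorithm can guarantee additive error below $2$. For the minimum and the maximum, error $2$ is achievable with $O(n)$ comparisons~\cite{AFJOS}. For the median, the best known algorithms achieve error $2$ with $O(n^{3/2})$ comparisons~\cite{AFHN}, or error $4$ with $O(n\log n)$ comparisons~\cite{Trevisan}.

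We show that \emph{every} rank can be selected with error $2$ using $O(n)$ comparisons, at any constant confidence. Both the error and the order of the number of comparisons are optimal. More generally, $O(n\log(1/\delta))$ comparisons give failure probability $\delta$, down to any inverse polynomial. With error $3$, $O(n)$ comparisons already give inverse polynomial failure probability.

The main technical step is a reduction from an arbitrary rank to the two extreme ranks. It uses a hierarchy of sparse random tournaments to attach a one-sided certificate to almost every item, at constant cost per item.
\end{abstract}

\section{Introduction}
A match between two teams of very different strength is won by the stronger team. A match between two similar teams may be decided by anything, including a biased referee. Ajtai, Feldman, Hassidim and Nelson~\cite{AFHN} model this as follows. Each of $n$ items has a hidden real value. A comparison is answered correctly if the two values differ by more than $1$, and is answered by an adversary otherwise. The same model describes human judgments with a just noticeable difference, and pairwise tests between hypotheses in density estimation~\cite{AFJOS}.

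Exact answers are impossible in this model, so algorithms are measured by their \emph{error}. A selection algorithm has error $\kappa$ if it returns an item whose value is within $\kappa$ of the $i$-th smallest value. A full round robin has error $2$, and nothing does better~\cite{AFHN}. The question is how many comparisons are needed.

For deterministic algorithms, selecting the median with constant integer error $\kappa\ge 2$ takes $\Theta(n^{1+1/2^{\kappa-1}})$ comparisons~\cite{AFHN}, so a linear bound requires randomization. The classical randomized algorithms fail, because the adversary can make each pivot lose to every item close to it. Nevertheless,~\cite{AFHN} find the \emph{maximum} with error $3$ using $O(n)$ comparisons, and ask whether error $2$ is possible. Acharya, Falahatgar, Jafarpour, Orlitsky and Suresh~\cite{AFJOS} prove that it is. For general ranks, Trevisan~\cite{Trevisan} achieves error $4$ with $O(n\log n)$ comparisons and high probability, a logarithmic factor above the trivial lower bound.

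\subsection{Our Results: Every Rank in Linearly Many Comparisons}
Prior work leaves two gaps for the median. No algorithm with $O(n)$ comparisons was known for any constant error, and no algorithm with $o(n^{3/2})$ comparisons was known for error $2$. We close both gaps with one algorithm.

\begin{informal}[See Theorems~\ref{thm:two},~\ref{thm:three} and Lemma~\ref{lem:lb}]
Against an adaptive adversary, the $i$-th smallest of $n$ items can be selected, for every $i$,
\begin{itemize}
\item with error $2$ and failure probability $\delta\ge 1/\mathrm{poly}(n)$, using $O(n\log(1/\delta))$ comparisons;
\item with error $3$ and failure probability $1/\mathrm{poly}(n)$, using $O(n)$ comparisons.
\end{itemize}
Failure probability below $1/3$ is impossible with error less than $2$, and requires $\Omega(n)$ comparisons with any error.
\end{informal}

The bounds on the number of comparisons hold on every execution. They match, for all ranks, the guarantees of~\cite{AFJOS} and~\cite{AFHN} for the maximum. We do not optimize constants, and we make no claim that the dependence on $\delta$ is optimal.

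\subsection{Technical Highlights}
Let $t$ be the $i$-th smallest value. An algorithm for the maximum has to protect a single item. An algorithm for the median has to \emph{count}: discarding one item on the wrong side shifts the target by one rank, and the next value may be arbitrarily far from $t$. Making sure of each item separately costs $\Theta(\log n)$ comparisons per item. We avoid this cost in three steps.

First, we tolerate misplaced items. Suppose we discard a set $X^+$ on the high side, knowing only that its values are at least $t-2$. If $X^+$ contains no value at most $t$, the count is right. If it does, then an approximate \emph{minimum} of $X^+$ is already a valid output. We cannot tell which case holds, but Theorem~\ref{thm:framework} shows that a chain of pivots from $X^+$ handles both cases at once.

Second, we produce these one-sided certificates with a \emph{ladder}. We play a sparse random tournament, keep a random half of the items, and repeat. The few items that remain are tested carefully. We then work backwards, and certify an item if it beat several items certified at the next level. Each half is drawn only after the matches are answered, and this forces the certified set to nearly double at every level (Lemma~\ref{lem:growth}).

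Third, errors can accumulate along the $\Theta(\log n)$ levels of a ladder, so some certificates are false. However, the interval $[t-1,t)$ contains either few values or many. If it contains few, no false certificate arises. If it contains many, a false certificate can be detected with a small sample, and following it up the ladder leads to a valid output (Lemma~\ref{lem:repair}). The algorithm never needs to know which case it is in.

\subsection{Further Related Work}
The closest works are~\cite{AFHN,AFJOS,Trevisan}, discussed above. Our chains in Section~\ref{sec:warmup} are adaptations of the maximum-finding algorithms of~\cite{AFJOS} and~\cite{AFHN}. We analyze the first of them by comparing good and bad terminal events round by round, as Ding and Weinberg~\cite{DW} do for recursive tournament rules. Locating a rank through a random sample goes back to Floyd and Rivest~\cite{FR}. The proof of Lemma~\ref{lem:growth} replaces a large set by a small fingerprint in order to take a union bound, a device familiar from~\cite{KW} and~\cite{GGR}.

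Deterministic maximum finding with error $2$ is equivalent to finding a king in a tournament~\cite{SSW,AFHN}. Algorithms with few rounds of adaptivity are studied in~\cite{GKKNWZ,Trevisan}. A different model lets each comparison err independently with constant probability. There the exact median takes $\Theta(n\log n)$ comparisons at constant confidence~\cite{FRPU}; see~\cite{HLR} for approximation in rank. Those algorithms repeat comparisons to suppress errors, which is of no use against an adversary.

\subsection{Roadmap}
Section~\ref{sec:prelim} describes the model. Section~\ref{sec:objects} defines chains and splits, and Section~\ref{sec:framework} shows how they shrink an instance. Section~\ref{sec:warmup} constructs chains, which suffice for the extreme ranks. Section~\ref{sec:main} constructs splits and proves the main theorems. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}
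\subsection{Imprecise Comparisons}
\begin{definition}[Instance]
An \emph{instance} is a set $V$ of $n$ items with hidden values $v:V\to\mathbb{R}$, and a rank $i\in\{1,\dots,n\}$. Its \emph{target} $t$ is the $i$-th smallest value, counted with multiplicity. The \emph{error} of an item $x$ is $|v(x)-t|$.
\end{definition}

Thus at least $i$ items have value at most $t$, and at most $i-1$ items have value less than $t$.

\begin{definition}[Adaptive Adversary]
In a \emph{comparison}, or \emph{match}, between distinct items $x,y$, one item \emph{beats} the other. If $v(x)>v(y)+1$, then $x$ beats $y$. If $|v(x)-v(y)|\le 1$, an adversary picks the winner. The values are fixed before the algorithm starts. The adversary knows the values, the algorithm, and all random choices made so far, but not future ones. It may answer repeated matches inconsistently.
\end{definition}

We will constantly use that if $x$ beats $y$, then $v(y)\le v(x)+1$. All probability bounds hold for every instance and every adversary. The model is symmetric under negating all values and reversing all outcomes.

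\subsection{Round Robins and Tail Bounds}
A \emph{round robin} on a set plays one match between each pair of its items. The next two facts are standard (see~\cite{AFHN}), and are proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:degrees}
In a round robin on $s\ge1$ items, some item has at least $(s-1)/2$ wins. For every $d\ge0$, at most $2d+1$ items have at most $d$ wins. The same statements hold for losses.
\end{lemma}

\begin{lemma}\label{lem:rr}
Play a round robin on $V$, and order the items by increasing number of wins. The item in position $i$ has error at most $2$.
\end{lemma}

For a sum $X$ of independent indicators with mean $\mu$, we use the Chernoff bounds
\[
\Pr[X\le \mu/2]\le e^{-\mu/8},\qquad \Pr[X\ge 2\mu']\le e^{-\mu'/3}\quad(\mu'\ge\mu),\qquad \Pr[|X-\mu|\ge a]\le 2e^{-a^2/(2\mu+a)}.
\]
If $X$ counts heads among at most $N$ fair coins, Hoeffding's bound gives $\Pr[X\ge\mu+a]\le e^{-2a^2/N}$. An event has \emph{overwhelming probability} if it fails with probability $\exp(-n^{\Omega(1)})$.

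\section{Chains and Splits}\label{sec:objects}
Our algorithm is built from two objects. The first records slightly more than an approximate minimum.

\begin{definition}[Chain]
A \emph{descending chain} in a set $X$ is a sequence of distinct items of $X$, each of which has lost to all earlier ones. It is empty only if $X$ is empty. It is \emph{$a$-good} if $X$ is empty or some member has value at most $\min_{x\in X}v(x)+a$.

Symmetrically, each member of an \emph{ascending chain} has beaten all earlier ones, and the chain is $a$-good if $X$ is empty or some member has value at least $\max_{x\in X}v(x)-a$.
\end{definition}

The second object replaces the partition step of quickselect.

\begin{definition}[Split]\label{def:split}
A \emph{split} is a partition $V=X^-\cup M\cup X^+$, with two procedures $\Rep^+$ and $\Rep^-$. These take an item of $X^+$ and of $X^-$ respectively, may play further matches, and return an item of $V$. The split is \emph{sound} if, however those matches are answered,
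\begin{align*}
t-2\ \le\ v(\Rep^+(x))\ &\le\ \max\{v(x),\,t+2\} &&\text{for all }x\in X^+,\\
\min\{v(x),\,t-2\}\ \le\ v(\Rep^-(x))\ &\le\ t+2 &&\text{for all }x\in X^-.
\end{align*}
\end{definition}

For example, if all values in $X^+$ are at least $t-2$ and all values in $X^-$ are at most $t+2$, then the split is sound with both procedures returning their input. Soundness does not require $M$ to contain an item of value $t$.

\section{Key Framework}\label{sec:framework}
We now show that a split and two chains either solve an instance or reduce it to an instance on a subset of $M$. The reduction does not increase the error, so it can be applied recursively.

\begin{definition}[Reduction Step]\label{def:step}
Given a split, a descending chain $\mathcal{P}^+$ in $X^+$, and an ascending chain $\mathcal{P}^-$ in $X^-$, set $a:=i-|X^-|$ and proceed as follows.
\begin{enumerate}
\item Play every item of $M$ against every member of $\mathcal{P}^+$. Let $Y$ be the set of items of $M$ that lose all these matches. If $|Y|<a$, return $\Rep^+$ of the last member of $\mathcal{P}^+$.
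\item Set $b:=|Y|-a+1$. Play every item of $Y$ against every member of $\mathcal{P}^-$. Let $M'$ be the set of items of $Y$ that win all these matches. If $|M'|<b$, return $\Rep^-$ of the last member of $\mathcal{P}^-$.
\item Return the instance on $M'$ with rank $i':=|M'|-b+1$.
\end{enumerate}
\end{definition}

The step is always well defined. If $X^+=\emptyset$, then $|Y|=n-|X^-|\ge a$, so Step~1 does not return. If $X^-=\emptyset$, then $a\ge1$ and $M'=Y$, so Step~2 does not return. In Step~3 we have $1\le b\le|M'|$, and hence $1\le i'\le |M'|$.

\begin{theorem}\label{thm:framework}
Let $\kappa\ge2$. Suppose the split is sound and both chains are $(\kappa-1)$-good.
\begin{itemize}
\item If the reduction step returns an item, that item has error at most $\kappa$.
\item If it returns an instance $(M',i')$, then every item with error at most $\kappa$ in that instance has error at most $\kappa$ in the original instance.
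\end{itemize}
\end{theorem}

\begin{proof}
Call $\mathcal{P}^+$ \emph{anchored} if some member has value at most $t+\kappa-1$. There are two cases.
\begin{itemize}
\item[(U1)] $\mathcal{P}^+$ is anchored. Its last member and all items of $Y$ either equal or have lost to such a member. So they all have value at most $t+\kappa$.
\item[(U2)] $\mathcal{P}^+$ is not anchored. As it is $(\kappa-1)$-good, $X^+$ contains no value at most $t$. Hence $M$ contains at least $i-|X^-|=a$ items of value at most $t$. They lose to every member of $\mathcal{P}^+$, since those have value greater than $t+1$. So $Y$ contains at least $a$ items of value at most $t$.
\end{itemize}
Step~1 can therefore return only in case (U1). By soundness, the returned value then lies in $[t-2,t+\kappa]$.

Suppose Step~2 is reached. Call $\mathcal{P}^-$ \emph{anchored} if some member has value at least $t-\kappa+1$.
\begin{itemize}
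\item[(L1)] $\mathcal{P}^-$ is anchored. Then its last member and all items of $M'$ have value at least $t-\kappa$.
\item[(L2)] $\mathcal{P}^-$ is not anchored. Then all values in $X^-$ are less than $t$, so $Y$ contains at most $i-1-|X^-|=a-1$ values less than $t$. Thus at least $b$ items of $Y$ have value at least $t$. They beat every member of $\mathcal{P}^-$, since those have value less than $t-1$. So $M'$ contains at least $b$ items of value at least $t$.
\end{itemize}
Step~2 can return only in case (L1), and the returned value then lies in $[t-\kappa,t+2]$.

Finally, suppose Step~3 is reached. Let $t'$ be the target of $(M',i')$, and let $y\in M'$ satisfy $|v(y)-t'|\le\kappa$. In case (U2), $M'$ contains at least $a-(|Y|-|M'|)=i'$ values at most $t$, so $t'\le t$. Together with (U1), this gives $v(y)\le t+\kappa$ in both cases. The value $t'$ is also the $b$-th largest in $M'$, so in case (L2) we have $t'\ge t$. Together with (L1), this gives $v(y)\ge t-\kappa$ in both cases.
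\end{proof}

\section{Warmup: Chains and the Extreme Ranks}\label{sec:warmup}
The last member of an $a$-good descending chain in $V$ is within $a+1$ of the minimum. So constructing chains amounts to revisiting the known algorithms for the extreme ranks. We give full proofs, because Theorem~\ref{thm:framework} needs the whole chain. Ascending chains are obtained by symmetry.

Fix a nonempty set $X$ and an item $x^*$ of minimum value in $X$. Call an item \emph{near} if its value is at most $v(x^*)+1$. We maintain a set $S\subseteq X$ under two operations.

\begin{definition}[Pivot Step]
Remove a uniformly random item from $S$, append it to the chain, and play it against all of $S$. Keep in $S$ only the items that lose to it.
\end{definition}

\begin{definition}[Thinning]
Let $K$ be a positive multiple of $4$, and $|S|\ge2$. Play $K$ independent uniformly random maximum matchings of $S$. Delete every item with at least $K/4$ wins.
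\end{definition}

\begin{lemma}\label{lem:thin}
Thinning deletes at least $|S|/9$ items. If $x^*\in S$ and a $\varphi$ fraction of $S$ is near, then $x^*$ is deleted with probability at most $(16\varphi)^{K/4}$.
\end{lemma}
\begin{proof}
Let $s=|S|$, and suppose $r$ items are deleted. Counting wins gives $Ks/3\le K\lfloor s/2\rfloor\le rK+(s-r)K/4$, so $r\ge s/9$.

The item $x^*$ can beat only near items. In each matching, independently, it has a near opponent with probability at most $(\varphi s-1)/(s-1)\le\varphi$. This happens in $K/4$ of the matchings with probability at most $2^K\varphi^{K/4}$.
\end{proof}

The first construction interleaves the two operations, following the combination of quickselect and knockout in~\cite{AFJOS}.

\begin{lemma}\label{lem:chain1}
For $0<\eta\le1/2$ and $|X|=m$, one can build a descending chain in $X$ of length $O(\log(1/\eta)\log(2m))$ with $O(m\log(1/\eta))$ comparisons, which is $1$-good with probability at least $1-\eta$.
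\end{lemma}
\begin{proof}
Let $K=4\lceil16\ln(128/\eta)\rceil$ and $S=X$. Repeat the following \emph{epoch} until $S$ is empty. Let $s=|S|$, and perform $K$ pivot steps, stopping if $S$ becomes empty. If now $|S|>s/2$, thin $S$ once. (In that case $|S|>K\ge 2$, since at least $K$ items were removed.) An epoch costs $O(Ks)$ comparisons and leaves at most $8s/9$ items, which gives the bounds on cost and length.

The chain is $1$-good exactly when some pivot is near. Call an epoch \emph{live} if, at its start, $x^*\in S$ and no pivot has been near. We use the accounting of~\cite[Theorem~4.1]{DW}. A live epoch has a \emph{good} terminal event if it draws a near pivot. It has a \emph{bad} terminal event if it draws no near pivot and its thinning deletes $x^*$. Otherwise the next epoch is live, because $x^*$ loses to every pivot that is not near. Since $S$ ends up empty, exactly one terminal event occurs in the whole execution.

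Condition on the history before a live epoch, and let $\varphi$ be the fraction of $S$ that is near. The good event has probability at least $\varphi$, from the first pivot alone. We claim that the bad event has probability at most $128e^{-K/64}\varphi\le\eta\varphi$.

Suppose $\varphi\le1/64$. If thinning takes place, the near fraction at that time is at most $2\varphi$. By Lemma~\ref{lem:thin}, the bad event has probability at most $(32\varphi)^{K/4}\le64\varphi\,2^{-K/4}$.

Suppose $\varphi>1/64$. Consider the event that none of the $K$ pivots is near and at least $s/64$ near items remain after them. On this event, every draw was made while at least a $1/64$ fraction of $S$ was near. So its probability is at most $e^{-K/64}$. Outside this event, a thinning that follows $K$ pivots that are not near has near fraction below $1/32$, and deletes $x^*$ with probability at most $2^{-K/4}$. The total is at most $2e^{-K/64}\le128e^{-K/64}\varphi$, proving the claim.

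Summing over epochs, the probability of ending with a bad event is at most $\eta$ times the probability of ending with a good event, and so at most $\eta$.
\end{proof}

The second construction gives up one unit of error in exchange for higher confidence. It follows the sampled tournament of~\cite{AFHN}, and is proved in Appendix~\ref{app:warmup}.

\begin{lemma}\label{lem:chain2}
Fix $C\ge1$, and let $n$ be sufficiently large. In any set $X$ of at most $n$ items, one can build a descending chain of length at most $n^{0.04}$ with $O(n)$ comparisons, which is $2$-good with probability at least $1-n^{-C}$.
\end{lemma}

\section{Optimal Bounds for Every Rank}\label{sec:main}
We first record that the usual lower bounds apply to every rank. The three-item example is from~\cite{AFHN,AFJOS}, and the proof is in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:lb}
Let $n\ge4$ and $1\le i\le n$. For $\kappa<2$, every algorithm has error greater than $\kappa$ with probability at least $1/3$ on some instance. For any $\kappa\ge 0$, an algorithm that makes at most $q$ comparisons has error at most $\kappa$ with probability at most $(2q+1)/n$ on some instance.
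\end{lemma}

\subsection{Ladders: Building a Sound Split}
This subsection proves the following proposition. Throughout, $C$ is fixed, $n$ is sufficiently large in terms of $C$, and hidden constants may depend on $C$.

\begin{proposition}\label{prop:split}
Fix $C\ge1$. There is a procedure that makes $O(n)$ comparisons and outputs either an item or a split with $|M|\le n^{0.95}$. Each repair procedure makes $O(n)$ comparisons. With probability at least $1-n^{-C}$, the output is an item of error at most $2$ or a sound split.
\end{proposition}

Let $T$ be the integer with $n^{0.4}\le n2^{-T}<2n^{0.4}$, and set
\[
p=2^{-T},\qquad \theta=p\,i,\qquad \Delta=n^{0.25},\qquad d=4\Delta+1,\qquad k=12\lceil C+2\rceil,
\]
\[
\beta_j=\frac{1}{400(j+1)^2},\qquad D_j=\frac{2^{12}k}{\beta_j^{6}}\qquad(0\le j<T).
\]
Note that $\sum_j\beta_j\le1/200$, that $\sum_jD_j2^{-j}=O(1)$, and that $D_j=O(\log^{12}n)$.

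The procedure starts with $M=V$ and $X^+=X^-=\emptyset$. It runs the following phase as long as $m:=|M|>n^{0.95}$.

\begin{definition}[Ladder Phase]\label{def:phase}
Let $Q_0=V$. Write $P_j=M\cap Q_j$ and $N_j=|P_j|$.
\begin{enumerate}
\item For $j=0,\dots,T-1$, select each pair of items of $P_j$ independently with probability $D_j/N_j$, and play these \emph{level-$j$ matches}. \emph{After they are answered}, form $Q_{j+1}$ by keeping each item of $Q_j$ independently with probability $1/2$.
\item Play a round robin on $Q:=Q_T$. The \emph{score} of an item of $Q$ is its number of wins in this round robin. An item outside $Q$ can be given a score later, by playing it against all of $Q$ and counting its wins. An item is \emph{weak} if its score is below $\theta-\Delta$, \emph{strong} if its score is above $\theta+\Delta$, and \emph{neutral} otherwise.
\item If more than $4d+2$ items of $Q$ are neutral, stop the procedure. Output a neutral item that has more than $d$ wins and more than $d$ losses against neutral items in the round robin. (One exists by Lemma~\ref{lem:degrees}.)
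\item Otherwise, if $P_T$ has at least as many strong items as weak items, the phase is \emph{upper}. Let $A_T$ be the set of strong items of $P_T$. For $j=T-1,\dots,0$, let $A_j$ be the set of items of $P_j$ that beat at least $k$ items of $A_{j+1}$ at level $j$. Move $A_0$ from $M$ to $X^+$.

In the remaining case the phase is \emph{lower}. Let $A_T$ be the set of weak items of $P_T$, define $A_j$ with ``lost to'' in place of ``beat'', and move $A_0$ to $X^-$.
\end{enumerate}
\end{definition}

The procedure checks the following conditions as soon as the quantities involved are determined, before playing any further match. If one fails, it \emph{gives up} and outputs an arbitrary item.
\begin{itemize}
\item[(C1)] $m2^{-j}/2\le N_j\le2m2^{-j}$ for $0\le j\le T$; at most $D_jN_j$ pairs are selected at level $j$; and $|Q|\le4n^{0.4}$.
\item[(C2)] $|A_0|\ge m/16$.
\end{itemize}
Condition (C1) implies
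\begin{equation}\label{eq:size}
N_j\ \ge\ \tfrac12\,pm\,2^{T-j}\ \ge\ \tfrac12\,n^{0.35}\,2^{T-j}.
\end{equation}
In particular $D_j/N_j\le1$. Given the history before the phase, $M$ is fixed, and $Q_j$ contains each item of $V$ independently with probability $2^{-j}$. By the Chernoff bounds, (C1) holds with overwhelming probability.

\begin{definition}[Repair]\label{def:repair}
Let $x\in X^+$, and consider the phase that moved $x$ there. Choose items $x=x_0,x_1,\dots,x_T$ with $x_j\in A_j$, such that $x_j$ beat $x_{j+1}$ at level $j$. Score those outside $Q$ against the set $Q$ of that phase. Then $\Rep^+(x)$ is the first $x_j$ that is not weak. It exists because $x_T$ is strong.

For $x\in X^-$, choose the sequence so that $x_j$ lost to $x_{j+1}$. Then $\Rep^-(x)$ is the first $x_j$ that is not strong.
\end{definition}

\paragraph{Progress.} The adversary has much control over which items end up in $A_T$. The next lemma shows that, whatever it chooses, the sets $A_j$ nearly double as $j$ decreases. For a fixed level $j$ and $F\subseteq P_j$, let $\Gamma(F)$ be the set of items of $P_j$ that beat at least $k$ items of $F$ at level $j$.

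\begin{lemma}\label{lem:growth}
Condition on the history before level $j$, and assume $N_j$ satisfies (C1). With overwhelming probability, every $A\subseteq P_{j+1}$ satisfies $|\Gamma(A)|\ge2|A|-6\beta_jN_j$. The same holds with ``lost to'' in place of ``beat''.
\end{lemma}
\begin{proof}
Write $P,N,D,\beta$ for $P_j,N_j,D_j,\beta_j$. Set $h=D\beta/8$ and $\rho=\beta^4/4$. We first establish two properties.

\emph{(i) Every $U\subseteq P$ with $|U|\ge\beta N$ contains at least $h|U|$ selected pairs.} The expected number of such pairs is at least $(D/N)|U|^2/4\ge2h|U|$. So a given $U$ fails with probability at most $e^{-h|U|/4}\le e^{-D\beta^2N/32}\le e^{-2N}$. There are at most $2^N$ sets $U$, so (i) fails with probability at most $e^{-N}$.

\emph{(ii) Every $F\subseteq P$ with $|F|\le\rho N$ satisfies $|\Gamma(F)\cap P_{j+1}|\le|\Gamma(F)|/2+\beta N$.} All the sets $\Gamma(F)$ are determined before $P_{j+1}$ is drawn. By Hoeffding's bound, a given $F$ fails with probability at most $e^{-2\beta^2N}$. The number of sets $F$ is at most $(e/\rho)^{\rho N}\le e^{2\sqrt\rho\,N}=e^{\beta^2N}$. So (ii) fails with probability at most $e^{-\beta^2N}$.

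By~\eqref{eq:size}, both properties hold with overwhelming probability. Assume that they do, and fix $A\subseteq P_{j+1}$. Let $U$ be the set of items of $A$ that beat fewer than $h$ items of $A$ at level $j$. If $U$ is nonempty, it contains fewer than $h|U|$ selected pairs, since each such match is won by an item of $U$. So $|U|<\beta N$ by (i).

For the analysis only, form $F$ by keeping each item of $A$ independently with probability $\rho/4$. An item of $A\setminus U$ has beaten, in expectation, at least $h\rho/4=32k/\beta$ items of $F$. So it lies outside $\Gamma(F)$ with probability at most $e^{-4/\beta}\le\beta/4$. By Markov's inequality, each of the events
\[
|F|>\rho N\qquad\text{and}\qquad |(A\setminus U)\setminus\Gamma(F)|>\beta N
\]
has probability at most $1/4$. Fix an $F$ for which neither occurs. Then (ii) gives
\[
|A|-2\beta N\ \le\ |\Gamma(F)\cap P_{j+1}|\ \le\ |\Gamma(F)|/2+\beta N.
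\]
Since $\Gamma(F)\subseteq\Gamma(A)$, the claim follows. The proof for losses is identical.
\end{proof}

\begin{lemma}\label{lem:progress}
In each phase, the procedure avoids giving up with overwhelming probability.
\end{lemma}
\begin{proof}
Assume (C1), and that the conclusion of Lemma~\ref{lem:growth} holds at every level. If Step~4 is reached, at most $4d+2$ items of $P_T$ are neutral. By~\eqref{eq:size}, $N_T\ge 8d+4$, so
\[
|A_T|\ \ge\ (N_T-4d-2)/2\ \ge\ N_T/4\ \ge\ 2^{-T}m/8 .
\]
Lemma~\ref{lem:growth} and (C1) give $2^j|A_j|\ge2^{j+1}|A_{j+1}|-12\beta_jm$. Summing over $j$ yields $|A_0|\ge m/8-12m/200\ge m/16$, which is (C2).
\end{proof}

\paragraph{Soundness.} Define the two \emph{bands}
\[
J^-=\{x\in V: t-1\le v(x)<t\},\qquad J^+=\{x\in V:t<v(x)\le t+1\}.
\]
A band $J$ is \emph{thick} if $p|J|\ge3\Delta$, and \emph{thin} otherwise. This depends only on the instance. Call a phase \emph{typical} if the following two conditions hold.
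\begin{itemize}
\item[(T1)] $\big||W\cap Q|-p|W|\big|\le\Delta$ for each of the four sets $W=\{v<t-1\}$, $\{v<t\}$, $\{v\le t\}$, $\{v\le t+1\}$.
\item[(T2)] For each thin band $J$ and each level $j$, no item has $k$ or more level-$j$ opponents in $J$.
\end{itemize}

\begin{lemma}\label{lem:typical}
Given the history before a phase, the probability that it satisfies (C1) but is not typical is $O(n^{-C-1}\log n)$.
\end{lemma}
\begin{proof}
The means in (T1) are at most $2n^{0.4}$, and $\Delta^2=n^{0.5}$. So (T1) holds with overwhelming probability.

For (T2), fix a thin band $J$ and a level $j$. The mean of $|J\cap Q_j|$ is less than $3\Delta2^{T-j}$, so $|J\cap P_j|\le6\Delta2^{T-j}$ with overwhelming probability. Condition on any $P_j$ satisfying this and~\eqref{eq:size}. Then a given item has $k$ or more level-$j$ opponents in $J$ with probability at most
\[
\big(|J\cap P_j|\,D_j/N_j\big)^k\ \le\ \big(12D_j\,n^{-0.1}\big)^k\ \le\ n^{-k/12}\ \le\ n^{-C-2}.
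\]
A union bound over items, levels and bands finishes the proof.
\end{proof}

The next two lemmas are deterministic. They hold however the matches are answered, including matches played during a repair.

\begin{lemma}\label{lem:scores}
In a typical phase:
\begin{enumerate}
\item[(a)] Weak items have value at most $t+1$, and strong items have value at least $t-1$.
\item[(b)] If $J^-$ is thick, every scored item of value less than $t-2$ is weak. If $J^+$ is thick, every scored item of value greater than $t+2$ is strong.
\item[(c)] An item output in Step~3 has error at most $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (T1), $Q$ contains at least $\theta-\Delta$ values at most $t$, and at most $\theta+\Delta$ values less than $t$.

(a) An item of value greater than $t+1$ beats all items of value at most $t$, so it is not weak. An item of value less than $t-1$ beats only items of value less than $t$, so it is not strong.

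(b) An item of value less than $t-2$ beats only items of value less than $t-1$. There are at most $i-1-|J^-|$ of these in $V$. If $J^-$ is thick, there are thus at most $\theta-2\Delta$ of them in $Q$. An item of value greater than $t+2$ beats all items of value at most $t+1$. There are at least $i+|J^+|$ of these in $V$. If $J^+$ is thick, there are thus at least $\theta+2\Delta$ of them in $Q$.

(c) Suppose that $g\ge1$ neutral items of $Q$ have value less than $t-1$. By Lemma~\ref{lem:degrees}, one of them loses to at least $(g-1)/2$ of the others. It beats only items of value less than $t$, so its score is at most $\theta+\Delta-(g-1)/2$. As it is not weak, $g\le4\Delta+1=d$.

Likewise, suppose that $g'\ge1$ neutral items of $Q$ have value greater than $t+1$. One of them beats at least $(g'-1)/2$ of the others, and also all items of value at most $t$. Its score is at least $\theta-\Delta+(g'-1)/2$. As it is not strong, $g'\le d$.

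So an item of value less than $t-2$ beats at most $d$ neutral items, and an item of value greater than $t+2$ loses to at most $d$ neutral items. Neither can be output in Step~3.
\end{proof}

\begin{lemma}\label{lem:repair}
If $x$ is moved out of $M$ in a typical phase, then the repair of $x$ satisfies Definition~\ref{def:split}.
\end{lemma}
\begin{proof}
Suppose the phase is upper, and let $x_j=\Rep^+(x)$.

For the upper bound, there is nothing to prove if $j=0$. If $j>0$, then $x_{j-1}$ is weak, so $v(x_{j-1})\le t+1$ by Lemma~\ref{lem:scores}(a). Since $x_{j-1}$ beat $x_j$, we get $v(x_j)\le t+2$.

For the lower bound, first suppose $J^-$ is thick. As $x_j$ is not weak, Lemma~\ref{lem:scores}(b) gives $v(x_j)\ge t-2$. Now suppose $J^-$ is thin. We show by downward induction on $\ell$ that all values in $A_\ell$ are at least $t-1$. For $\ell=T$ this is Lemma~\ref{lem:scores}(a). If some $u\in A_\ell$ had $v(u)<t-1$, then the $k$ items of $A_{\ell+1}$ that it beat would have value less than $t$. By induction they would all lie in $J^-$, contradicting (T2). In particular $v(x_j)\ge t-1$.

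Suppose the phase is lower, and let $x_j=\Rep^-(x)$. If $j>0$, then $x_j$ beat the strong item $x_{j-1}$, so $v(x_j)\ge t-2$. If $J^+$ is thick, then $v(x_j)\le t+2$ because $x_j$ is not strong. If $J^+$ is thin, the same induction shows that all values in $A_\ell$ are at most $t+1$: an item of larger value loses only to items of value greater than $t$, and so would have $k$ opponents in $J^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
By (C1), a phase makes at most $\sum_j2D_jm2^{-j}+8n^{0.8}=O(m)$ comparisons. By (C2), every completed phase multiplies $m$ by at most $15/16$. So there are $O(\log n)$ phases and $O(n)$ comparisons in total. A repair makes at most $(T+1)|Q|=O(n^{0.4}\log n)$ comparisons.

By Lemmas~\ref{lem:progress} and~\ref{lem:typical}, the probability that the procedure gives up or has an atypical phase is $O(n^{-C-1}\log^2n)\le n^{-C}$. Otherwise, Lemmas~\ref{lem:scores}(c) and~\ref{lem:repair} show that it outputs an item of error at most $2$ or a sound split.
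\end{proof}

\subsection{Error Two and Error Three}
It remains to iterate Theorem~\ref{thm:framework}.

\begin{theorem}\label{thm:two}
Fix $C\ge1$. For all $n$, all $1\le i\le n$ and all $\delta\in[n^{-C},1/2]$, there is an algorithm that always makes $O(n\log(1/\delta))$ comparisons, and returns an item of error at most $2$ with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
Let $C'=2C+2$. Let $n_0\ge100$ be a constant above which Proposition~\ref{prop:split} and Lemma~\ref{lem:chain2} hold with $C'$ in place of $C$. We maintain a current instance, initially the input, and write $s$ for its size.

If $s\le\max\{\sqrt n,n_0\}$, solve the current instance by Lemma~\ref{lem:rr}, using $O(n)$ comparisons. Otherwise, run Proposition~\ref{prop:split} on it with the constant $C'$. If this outputs an item, return that item. If it outputs a split, build chains in $X^+$ and $X^-$ by Lemma~\ref{lem:chain1} with $\eta=\delta/56$, and apply the reduction step. Return its item, or continue with its instance.

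Each iteration reduces the size from $s$ to at most $s^{0.95}$. Since $0.95^{14}<1/2$, there are at most $14$ iterations before the round robin. In one iteration, the split and the repair cost $O(s)$, and the chains cost $O(s\log(1/\delta))$. Playing $M$ against the chains costs $O(s^{0.95}\log(1/\delta)\log s)$. The total is $O(n\log(1/\delta))$.

Each call to Proposition~\ref{prop:split} fails with probability at most $s^{-C'}\le n^{-C-1}$, and such calls occur only if $n>100$. Each of the at most $28$ chains fails to be $1$-good with probability at most $\delta/56$. So the total failure probability is at most $14n^{-C-1}+\delta/2\le\delta$. If nothing fails, the returned item has error at most $2$ in the last instance. Applying Theorem~\ref{thm:framework} with $\kappa=2$ to each earlier iteration, it has error at most $2$ in the input.
\end{proof}

\begin{theorem}\label{thm:three}
Fix $C\ge1$. For all $n$ and all $1\le i\le n$, there is an algorithm that always makes $O(n)$ comparisons, and returns an item of error at most $3$ with probability at least $1-n^{-C}$.
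\end{theorem}
\begin{proof}
Use the same algorithm, but build the chains by Lemma~\ref{lem:chain2}, with parameters $s$ and $C'$. The chains cost $O(s)$, and playing $M$ against them costs at most $2s^{0.99}$. So the total cost is $O(n)$. There are at most $14$ splits and $28$ chains, each failing with probability at most $n^{-C-1}$, and they are used only if $n>100$. So the failure probability is at most $n^{-C}$. If nothing fails, Theorem~\ref{thm:framework} with $\kappa=3$ completes the proof.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}
At constant confidence, selecting any rank under adversarial comparisons takes $\Theta(n)$ comparisons at the optimal error $2$. The median is therefore no harder than the maximum, up to a constant factor. The proof reduces every rank to the extreme ranks through splits that carry only one-sided guarantees.

Two questions seem natural. First, our constants are very large, mostly because of the fingerprint argument in Lemma~\ref{lem:growth}. Is there a linear algorithm with error $2$ and a small constant? Second, our algorithm handles one rank at a time. Can $r$ prescribed ranks each be approximated with error $2$ using $O(n\log(r+1))$ comparisons in total, if the same item may be returned for several ranks?

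\appendix
\section{Omitted Proofs}
\subsection{Proofs for Section~\ref{sec:prelim}}\label{app:prelim}
\begin{proof}[Proof of Lemma~\ref{lem:degrees}]
The average number of wins is $(s-1)/2$, which gives the first claim. If $r\ge1$ items have at most $d$ wins each, apply the first claim to the matches among them to get $(r-1)/2\le d$. Losses are symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rr}]
If $v(x)>v(y)+2$, then $x$ beats $y$ and every item that $y$ beats, so $x$ has strictly more wins. An item of value greater than $t+2$ therefore comes after all items of value at most $t$, of which there are at least $i$. An item of value less than $t-2$ comes before all items of value at least $t$, of which there are at least $n-i+1$. Neither can be in position $i$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:warmup}}\label{app:warmup}
\begin{proof}[Proof of Lemma~\ref{lem:chain2}]
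Let $z=\lceil n^{0.03}\rceil$, $K=200\lceil C+1\rceil$, $S=X$ and $Z=\emptyset$. While $|S|>z$, copy $z$ independent uniform samples from $S$ into $Z$, and then thin $S$. At the end, add all of $S$ to $Z$. By Lemma~\ref{lem:thin}, there are $O(\log n)$ iterations and $O(n)$ comparisons, and $|Z|\le n^{0.04}$.

Consider an iteration that starts with $x^*\in S$, and let $\varphi$ be the near fraction of $S$. If $\varphi\ge n^{-0.02}$, the samples miss all near items with probability at most $\exp(-n^{0.01})$. Otherwise, $x^*$ is deleted with probability at most $(16n^{-0.02})^{K/4}=O(n^{-C-1})$. Hence, with probability at least $1-n^{-C}$, some iteration samples a near item or $x^*$ survives to the end. In either case $Z$ contains a near item $y$.

Now apply pivot steps to $Z$ until it is empty, using at most $|Z|^2\le n$ comparisons. The pivots form a descending chain of length at most $n^{0.04}$. The item $y$ either becomes a pivot or beats one. So some pivot has value at most $v(y)+1\le v(x^*)+2$.
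\end{proof}

\subsection{Proofs for Section~\ref{sec:main}}\label{app:main}
\begin{proof}[Proof of Lemma~\ref{lem:lb}]
For the first claim, give three fixed items the values $0,1,2$ in a uniformly random cyclic rotation. Give every other item the value $-10$ or $10$, so that the target is $0$ (if $i\le2$) or $2$ (if $i\ge3$). The adversary lets $0$ beat $1$ and $1$ beat $2$, while $2$ beats $0$. It breaks the remaining ties in a fixed way. The answers are then the same under all three rotations. Every possible output has error at least $2$ under at least one rotation, so the failure probability is at least $1/3$.

For the second claim, assign $n$ values spaced $\kappa+2$ apart in uniformly random order, so that only one item is an acceptable output. Say that an item is \emph{touched} when it is first compared or output. Given the values of the items touched so far, the next touched item has a uniformly random remaining value. At most $2q+1$ items are touched, so the acceptable item is among them with probability at most $(2q+1)/n$.
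\end{proof}

\end{document}
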